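\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{From nothing to three: classification of discrete Schwarzian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou, Li and Tang produced an infinite family of M\"obius invariant lattice equations from `nothing' and conjectured that its members are integrable. Here the conjecture is tested by algebraic entropy, for fields placed at distinct vertices of a unit cube of any dimension. It is proved that among all two-term models, with any number of points, exactly three have zero entropy: the discrete Schwarzian KdV, KP and BKP equations. In particular, the proposed ten-point and twelve-point equations have exponential degree growth in every such realization. For models with arbitrarily many terms, the list remains complete up to six points, and almost every model with six or more points has positive entropy.

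\leftline{\bf PACS numbers: \rm 02.30.Ik, 02.10.Ox, 05.45.-a}
\end{abstract}

\maketitle

Chapter 42 of the \emph{Daodejing} counts from one to three and then passes to all things. Lou, Li and Tang \cite{LLT} understood its first step as creation from nothing by a rule, and turned this into a construction. They wrote zero as the difference of two equal products of symbols, paired the symbols in two ways, and replaced each pair by a difference $[i,j]=u_i-u_j$ of values of a lattice field.

The first three outputs are well-known integrable systems \cite{Schief}. Four symbols give the discrete Schwarzian KdV (dSKdV) equation, written here with its usual parameter,
\begin{equation}
[1,2][3,4]-\lambda[2,3][1,4]=0,\qquad \lambda\neq0,-1, \label{KdV}
\end{equation}
where $1,\dots,4$ are the vertices of a parallelogram. Six symbols give the discrete Schwarzian KP (dSKP) equation
\begin{equation}
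[1,2][3,4][5,6]-[2,3][4,5][1,6]=0, \label{KP}
\end{equation}
where $i$ and $i+3$ are opposite vertices of a centrally symmetric octahedron. This includes the Toda realization of Ref.~\cite{LLT}. Eight symbols give the discrete Schwarzian BKP (dSBKP) equation
\begin{equation}
[1,2][3,4][6,7][5,8]-[1,4][2,3][5,6][7,8]=0, \label{BKP}
\end{equation}
where $1,\dots,4$ are pairwise nonadjacent vertices of a parallelepiped and $i+4$ is opposite to $i$.

The construction continues with the new equations
\begin{eqnarray}
&&[1,2][3,4][5,6][7,8][9,10]-[2,3][4,5][6,7][8,9][1,10]=0, \label{ten}\\
&&[1,7][2,10][3,8][4,11][5,9][6,12]-[1,8][2,11][3,9][4,12][5,7][6,10]=0,\qquad \label{twelve}
\end{eqnarray}
and with the general family
\begin{equation}
Q\equiv\sum_M b_M\prod_{ij\in M}[i,j]=0, \label{general}
\end{equation}
where $M$ runs over the pairings of $2n$ symbols. The linear condition imposed on the $b_M$ in Ref.~\cite{LLT} can always be met by means of the identity $[1,2][3,4]-[1,3][2,4]+[1,4][2,3]=0$. That paper observed that these equations are M\"obius invariant superposition rules for the Riccati equation. It conjectured that they are integrable, leaving open the meaning of integrability and the placement of the fields.

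The closest classifications concern a fixed small cell. Adler, Bobenko and Suris classified multidimensionally consistent equations on the square, under symmetry and tetrahedron assumptions \cite{ABS}, and on the octahedron \cite{ABS2}. Tsarev and Wolf \cite{TW} showed by computer algebra that dSBKP is the only consistent, nonlinearizable, multi-affine equation with the full symmetry of the three-dimensional cube. Equations of Hirota type were treated by hydrodynamic reductions in Ref.~\cite{FNR}. None of these results covers Eqs.~\eqref{ten} and \eqref{twelve}.

A criterion that applies to every cell is the vanishing of the algebraic entropy \cite{BV,TGR,Viallet}. For lattice equations, degree growth has often been inferred from computed sequences or proved subject to a conjecture \cite{RT}. Mase \cite{Mase} obtained rigorous degrees for quad equations by extending Halburd's method of counting special values \cite{Halburd}. We use the same counting idea, and apply it to the two-dimensional faces of a cell, to answer the following question: \emph{which of the models from `nothing' on a unit cell have zero entropy?}

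By a \emph{model} we mean an irreducible complex polynomial \eqref{general}, $n\ge2$, whose symbols are $2n$ distinct points forming a set $S\subset\{0,1\}^d$. The equation is imposed on all translates of $S$ in $\mathbb Z^d$. After dropping redundant coordinates, we assume that $S$ spans $\mathbb R^d$ affinely. A \emph{two-term model} has the form
\begin{equation}
Q=\prod_{ij\in M}[i,j]-\lambda\prod_{ij\in M'}[i,j],\qquad M\cap M'=\emptyset,\quad\lambda\ne0. \label{two}
\end{equation}

Degree growth depends on the initial value problem \cite{HMW}, and we use the corner problems. For $t\in S$, let $C_t$ consist of the combinations of the vectors $t-s$, $s\in S$, with nonnegative integer coefficients. The values of $u$ outside $C_t$ are independent variables. For $x\in C_t$, the value $u(x)$ is found from the equation on $x-t+S$. The model is called \emph{integrable} if, for every $t$, the degree of the rational function $u(x)$ grows subexponentially in $|x|$.

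This recursion is well defined, because the other $2n-1$ values in each equation are algebraically independent. Indeed, suppose this holds for all earlier equations. A relation would give a nontrivial combination of their differentials $dQ$, with positions in a finite set $\Phi$, that involves only sites of $x-t+S$. All partial derivatives of those equations are nonzero, so no vertex of the convex hull of $\Phi-t+S$ cancels. This forces $\Phi=\{x\}$, which is not an earlier position.

\medskip
\noindent{\bf Theorem 1.} {\em A two-term model is integrable if and only if it is the dSKdV equation \eqref{KdV}, the dSKP equation \eqref{KP} or the dSBKP equation \eqref{BKP}. These three have polynomial degree growth. Every other two-term model has exponential degree growth in at least one corner problem. In particular, Eqs.~\eqref{ten} and \eqref{twelve} are not integrable for any placement of their points at distinct vertices of a unit cube of any dimension.}

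\medskip
\noindent{\bf\em Remark 1.} The new assertion is that the list is complete. No lattice symmetry is assumed, and the dimension, the cell, the number of points, the two pairings and $\lambda$ are all arbitrary.

\medskip
We first deduce polynomial growth of the three equations from known results. By symmetry, one corner suffices in each case.

Affolter, de Tili\`ere and Melotti \cite[Theorem 1.1]{ATM} solved dSKP on the lattice $i+j+k\in2\mathbb Z$ with data on any surface $k=h(i,j)$ such that neighbouring heights differ by one and $h+|i|+|j|\to\infty$. The solution is a monomial times a ratio of two dimer partition functions, and its degree grows polynomially. Our corner problem is the case $h=|i|+|j|-2$.

The dSKdV equation is a reduction of dSKP \cite{KS}. Equating the cross-ratios of two adjacent squares gives Eq.~\eqref{KP} on the hexagon around them. So a corner solution $u_{k,m}$ pulls back to a solution of dSKP under the projection of the octahedron onto this hexagon. The preimage of the region $k\ge2$, $m\ge1$ is the set above a surface of the kind just described. The data $u_{k,0}$, $u_{0,m}$, $u_{1,m}$ have at most linearly growing degrees. The six values on each hexagon are distinct, so the dSKP recursion never degenerates, and the polynomial bound is inherited.

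For dSBKP we use the discrete Moutard equation \cite{NS}. In this paragraph subscripts denote shifts. Define $a_{ij}$ by $u_{ij}-u=a_{ij}(u_j-u_i)$ for $ij=12,23,31$. Equation \eqref{BKP} says that the shift of $a_{ij}$ in the third direction is $-a_{ij}/(a_{12}a_{23}+a_{23}a_{31}+a_{31}a_{12})$. This is solved by
\begin{equation}
a_{ij}=\frac{\tau_i\tau_j}{\tau\tau_{ij}},\qquad \tau\tau_{123}+\tau_1\tau_{23}+\tau_2\tau_{13}+\tau_3\tau_{12}=0.
\end{equation}
If $\tau=1$ on the axes, its values on the coordinate planes are Laurent monomials of polynomial degree in the initial $a_{ij}$. Carroll and Speyer \cite{CS} proved that every further value of $\tau$ is a Laurent polynomial in these values, with all exponents between $-1$ and $4$. Hence all $a_{ij}$ have polynomially growing degrees. So does $u$, which has degree at most one in each coefficient $a_{12}$ and each initial value of its linear recursion.

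We turn to the converse. For $d=2$ the only model is \eqref{KdV}, so let $d\ge3$. We identify the faces of the convex hull of $S$ with their vertex sets. Let $F$ be a two-dimensional face. Two of the coordinates separate its points, so $F$ is a triangle $\{p,q,t\}$ or a parallelogram $\{s,p,q,t\}$, which we call a square. In a square, $s$ is opposite to $t$, and the vectors
\begin{equation}
e=q-s=t-p,\qquad e'=p-s=t-q
\end{equation}
have disjoint supports. The points of $S\setminus F$ are called \emph{outer}, and we write $v_g$ for $u_g$ when $g$ is outer. The outer points in one plane parallel to $F$ form a \emph{layer}.

The corner problem at $t$ contains a plane problem. In it, $u_t=u_{k,m}$, with $k,m\ge1$, is computed from $u_p=u_{k-1,m}$, $u_q=u_{k,m-1}$ and, for a square, $u_s=u_{k-1,m-1}$. The values on the axes are initial data. Since $F$ is a face, so are all the outer values, and each layer supplies its own array of independent coefficients. Let $K$ be the field they generate. We shall bound from below the degree $D_{k,m}$ of $u_{k,m}$ in a single initial value $z$.

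For a side $E$ of $F$, the \emph{height} is the affine function equal to $1$ on $E$ and $0$ on the rest of $F$. Its linear part compares the points within a layer. An outer point is \emph{high for $E$} if no point of its layer is higher. A coordinate that varies on $F$ equals a height or one minus a height, which gives the following fact.

\smallskip
\noindent(H) For every side of a square, and for at least two sides of a triangle, the height takes at most two values on each layer, and these differ by one.
\smallskip

As in Ref.~\cite{ABS}, we use the discriminants
\begin{equation}
\Delta_{ij}=Q\,\partial_i\partial_jQ-\partial_iQ\,\partial_jQ .
\end{equation}
They are nonzero because $Q$ is irreducible. Up to sign, $\Delta_{ij}$ is the determinant of the M\"obius map $u_i\mapsto u_j$ defined by $Q=0$. A \emph{null pair} on a side of a square is a pair of values in $K\cup\{\infty\}$ for the two variables of that side which makes $Q$ vanish identically in the other two. Finally, $T$ and $T'$ denote the shifts by $e$ and $e'$. The next two lemmas hold for all models and for every labelling of $F$.

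\medskip
\noindent{\bf Lemma 1.} {\em Let the model be integrable. Put $r=q$ if $F$ is a triangle and $r=s$ if $F$ is a square. Suppose that $u_r-\alpha$ divides $\Delta_{pt}$, where $\alpha\in K$ depends on some $v_g$ with $g$ high for $\{p,t\}$. Then $F$ is a square, and for some $\beta$ both
\begin{equation}
(u_s,u_p)=(\alpha,\beta)\quad\mbox{and}\quad(u_q,u_t)=(T\alpha,T\beta) \label{matched}
\end{equation}
are null pairs. If $\alpha=v_g$, then $g+e\in S$.}

\medskip
\noindent\emph{Proof.} Take $z=u_{1,0}$. Fix $k,m$ and put $w_j=u_{j,m-1}$. Then $u_{k,m}$ is the image of $u_{0,m}$ under a product $L_k\cdots L_1$ of M\"obius matrices. Here $L_j$ depends on $w_{j-1},w_j$ (on $w_j$ alone for a triangle), and $\det L_j$ is a translate of $\pm\Delta_{pt}$. The $w_j$ are algebraically independent over $K$, since $w_j$ depends on $u_{j,0}$ and its predecessors do not.

For $1\le i<k$, let $\alpha_i$ be the translate of $\alpha$ that belongs to the site of $w_i$. Let $K^-$ be generated by the outer values used in the rows below row $m$. Let $Y$ be the finite set of initial values of $u$, other than $z$, in the relevant part of those rows. High variables of row $m$ do not occur in $K^-$. Choosing $g$ as far to the right in its layer as possible, we see that each $\alpha_i$ involves a variable absent from $K^-$ and from all earlier $\alpha_j$. So the $\alpha_i$ are algebraically independent over $K^-(Y)$. Therefore $w_i(z)=\alpha_i$ has $D_{i,m-1}$ distinct roots, all transcendental over $K^-(Y)$, and different $i$ give different roots.

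Let $z^*$ be such a root. The $w_j(z^*)$ are independent over $K^-$. Extend them to a transcendence basis of $K^-(Y,z^*)$, which has $|Y|+1$ elements. Since $w_i(z^*)\in K$ and $Y$ is independent over $K$, the other $|Y|$ elements are independent over $K$. Hence $L_j(z^*)$ is invertible unless it involves $w_i$. The matrices involving $w_i$ are nonzero at $z^*$, because $Q$ is irreducible, and at least one is singular. Thus $L_k\cdots L_1$ has rank exactly one at $z^*$, unless $F$ is a square and $L_{i+1}L_i$ vanishes identically on $w_i=\alpha_i$.

Suppose that this exception does not occur. Scale $L_k\cdots L_1$ to a matrix of polynomials in $z$ without a common factor. It does not involve $u_{0,m}$, so its degree is $D_{k,m}$. Its determinant vanishes at all the roots above, whence
\begin{equation}
2D_{k,m}\ge\sum_{i=1}^{k-1}D_{i,m-1}.
\end{equation}
Starting from $D_{1,0}=1$, we get $D_{2m,m}\ge2^{-m}\binom{2m-2}{m-1}$, which grows exponentially.

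So $F$ is a square and, on $w_i=\alpha_i$, the image of $L_i$ is the kernel of $L_{i+1}$. This point is defined over both $K(w_{i-1})$ and $K(w_{i+1})$, hence over $K$. This gives \eqref{matched}. The second null pair shows that $u_q-T\alpha$ divides $\Delta_{pt}$. If $\alpha=v_g$, then $v_{g+e}$ must therefore occur in $Q$. $\square$

\medskip
\noindent{\bf Lemma 2.} {\em Let the model be integrable and let $F$ be a triangle. Regard $\Delta_{qt}$ as a quadratic in $u_p$ and $\Delta_{pt}$ as a quadratic in $u_q$, and translate them so that $p$ and $q$ fall on the same site. Then they have a common root.}

\medskip
\noindent\emph{Proof.} Suppose not. Take $z=u_{1,0}$, work in a large finite triangle, and give $z$ any value $z^*$. Let $A_N$ be the list of the values on the line $k+m=N$ together with the initial values beyond it. We claim that the transcendence degree of $A_N$ over $K$ is at least its length minus one. This is clear for $N=1$.

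If the claim holds for $N$, at most one entry of $A_N$ is algebraic over $K$. The numerator and denominator of $u_t$ vanish together only when both $u_p$ and $u_q$ are algebraic, so $A_{N+1}$ is obtained without indeterminacy. The algebraic entry, if there is one, is not a root of both quadratics. Hence line $N$ can be recovered from line $N+1$ and one of its own two ends, by solving either always for $u_q$ or always for $u_p$. The length drops by one and the transcendence degree by at most one, which proves the claim.

Thus no cancellation ever occurs, and $D_{k,m}=D_{k-1,m}+D_{k,m-1}$. This growth is exponential. $\square$

\medskip
Now consider a two-term model \eqref{two}. We call the pairs of $M$ and $M'$ \emph{links} of two colours. Each point has one link of each colour, and the other ends of these are its \emph{neighbours}. The links form cycles of even length at least four. A link from $F$ to an outer point is a \emph{leg}.

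If $i$ and $j$ are not linked, and their neighbours are $a,a'$ and $b,b'$, then
\begin{equation}
\Delta_{ij}=\pm\lambda\,[a,a'][b,b']\prod[g,h], \label{D1}
\end{equation}
where the product runs over the links $gh$ that avoid $i$ and $j$. If $i$ and $j$ are linked, and their other neighbours are $a$ and $b$, we may scale $Q$ to the form $[i,j]A-\lambda'[i,a][j,b]B$. Then
\begin{equation}
\Delta_{ij}=A\,Q',\qquad Q'=A-\lambda'[a,b]B. \label{D2}
\end{equation}
Variables in different factors of a multi-affine polynomial have zero discriminant, so by \eqref{D1} they must be linked. Hence a polynomial \eqref{two} is always irreducible, except for Eq.~\eqref{KdV} with $\lambda=-1$.

\medskip
\noindent{\bf Lemma 3.} {\em Let $F$ be a square face of a two-term model, and suppose that some layer contains no end of a leg. The model is not integrable if (i) the points of $F$ form a cycle, or (ii) all links are unit vectors and $t$ is linked to both $p$ and $q$.}

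\medskip
\noindent\emph{Proof.} In both cases the equation can be written as
\begin{equation}
\frac{[t,p]}{[t,q]}=fR,
\end{equation}
where $f$ involves only outer values. In case (i), $R=[s,p]/[s,q]$. In case (ii), $R$ is the ratio of the remaining links that meet $F$. If $F$ is not a cycle, we may assume that $p$ has a leg $pa$. Then $[p,a]$ is in the numerator of $R$, and the denominator does not contain $u_p$.

Take $z=u_{0,0}$. Let $K_0$ be generated by the other values on the axes and by the layers reached by legs. The function $f$ depends on every variable of a layer without legs. So its translates $f_x$ are algebraically independent over $K_0(z)$.

Represent each value by a pair of coprime binary forms in $z$, and each bracket by a determinant. Write $R=R_+/R_-$ in lowest terms. Then
\begin{equation}
u_t=R_-u_p-fR_+u_q,\qquad [t,p]=fR_+[p,q],\qquad [t,q]=R_-[p,q]. \label{vec}
\end{equation}
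The vector $u_t$ has no zero, since at a zero $[p,q]$ would vanish and $f$ would be algebraic over the earlier data. Hence $D_t=D_q+\deg R_+$. We shall prove that
\begin{equation}
D_t\ge D_p+D_q. \label{pascal}
\end{equation}
As $D_{1,1}=1$, this gives exponential growth.

Order the sites of a large rectangle as follows: the initial sites first, ending with $(0,0)$, and then the others row by row. Let $z^*$ be a zero of some bracket. Let $x_0$ be the first site, from $(0,0)$ on, such that $z^*$ is algebraic over $K_0(f_x:x\le x_0)$. At $z^*$, the values before $x_0$ and the outer values are all distinct. The value at $x_0$ may equal one of them, and we call this coincidence the \emph{seed}. After $x_0$ there are two possibilities by \eqref{vec}. If $R_+R_-[p,q]$ vanishes, then $u_t$ is a \emph{copy} of $u_p$ or $u_q$. Otherwise $u_t$ is transcendental over everything earlier. In particular, the first copy, if any, is caused by the seed.

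Suppose first that $p$ has the leg $pa$, and let $[p,a]$ vanish at $z^*$. Tracing copies backwards, we find that the seed is $u(x_0)=v_a$. Legs are unit vectors, so this outer value is joined by a leg only to the site of $p$. If $x_0$ were another site, the seed could cause no copy. So $x_0$ is the site of $p$. The sites of $s$ and $q$ are earlier, and hence the denominator of $R$ does not vanish at $z^*$. Thus $[p,a]$ divides $R_+$, and \eqref{pascal} follows.

Now let $F$ be a cycle. Then $\deg R_+=D_s+D_p-\nu$, where $\nu$ is the degree of the greatest common divisor of $[s,p]$ and $[s,q]$. If $s$ is an initial site, two of $u_s,u_p,u_q$ are distinct constants, and $\nu=0$.

Otherwise let $z^*$ be a common zero. A copy arises only when two of its three predecessors coincide, and it takes their value. So all coincidences involve the value of the seed. The seed causes a copy, so it lies in three consecutive diagonals $k-m=\mathrm{const}$, and by induction all copies lie in them too. These must be the diagonals of $p$, $s$ and $q$. Hence the values at $p-e$ and $q-e'$ differ from $u_s$. Applying \eqref{vec} at the sites $p$, $q$ and $s$, we get at $z^*$
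\begin{equation*}
\min(\mathrm{ord}[s,p],\mathrm{ord}[s,q])\le\min(\mathrm{ord}[s,s-e],\mathrm{ord}[s,s-e'])=\mathrm{ord}[s-e,s-e'].
\end{equation*}
Summing over $z^*$ and using \eqref{pascal} inductively gives $\nu\le D_{s-e}+D_{s-e'}\le D_s$. This proves \eqref{pascal}. $\square$

\medskip
We can now complete the proof of Theorem 1. Let a two-term model with $d\ge3$ be integrable.

\medskip
\emph{Step 1. If a triangular face contains a link, the model is dSKP.}

Let $F=\{p,q,t\}$ contain the link $pt$, and let $a,b$ be the other neighbours of $p,t$.

Suppose first that $a,p,t,b$ form a cycle. If $q$ belongs to it, say $q=a$, then by \eqref{D1} and \eqref{D2} the only root of $\Delta_{qt}$ in $u_p$ is $v_b$, and so is the only root of $\Delta_{pq}$ in $u_t$. Lemma 2 gives $b-p=b-t$, which is absurd. If $q$ is not in the cycle, both discriminants have the roots $v_a,v_b$, and Lemma 2 gives $a-b=\pm(p-t)$. So $a$ and $b$ lie in one layer and have different heights for both $\{q,t\}$ and $\{p,q\}$. By (H), one of them is high for one of these sides. This contradicts Lemma 1.

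The cycle therefore has length at least six, and $Q'$ in \eqref{D2} has the form \eqref{two} on $S\setminus\{p,t\}$. If $Q'$ were irreducible, its root in $u_q$ would depend on every outer variable, contrary to Lemma 1. Hence $n=3$, and $\lambda$ has the unique value that makes $Q'$ reducible. This is the value in Eq.~\eqref{KP}.

It remains to locate the points. Write $i^*$ for the label opposite to $i$ in the hexagon. The polynomial \eqref{KP} is, up to sign, the determinant with the three rows $(1,\,u_i+u_{i^*},\,u_iu_{i^*})$. This symmetry and \eqref{D1} give, for $i,j,l$ from different opposite pairs,
\begin{equation*}
\Delta_{ij}=\pm[l,i^*][l,j^*][l^*,i^*][l^*,j^*],\qquad
\Delta_{ii^*}=\pm[j,l][j,l^*][j^*,l][j^*,l^*].
\end{equation*}
If $F=\{i,i^*,j\}$, the roots at all three vertices are $v_l,v_{l^*}$. Lemma 2 would make $l-l^*$ parallel to all three sides. So the outer points are $p^*,q^*,t^*$. By Lemma 1, neither $p^*$ nor $t^*$ is high for $\{p,t\}$. Thus there is a single layer, and $q^*$ is its only high point. The same holds for the other two sides. By (H), the layer has the same height differences as $-F$ for two independent heights. Hence $p+p^*=q+q^*=t+t^*$, and the model is dSKP.

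From now on, no triangular face contains a link.

\medskip
\emph{Step 2. Let $sg$ be a link, and let $G(s,g)$ be the face cut out by the smallest subcube containing it. Then either $g-s$ is a unit vector, or $G(s,g)$ is a square with diagonal $sg$.}

Reflect coordinates so that $s=0$. Suppose that $G(s,g)$ has dimension at least three. Then it has a two-dimensional face $F$ that contains $s$ but not $g$, and $g$ has the value $1$ in every coordinate that varies on $F$.

If $F=\{s,p,t\}$ is a triangle, a point $g+\xi p+\eta t$ lies in the cube only if $\xi+\eta\le0$. So $g$ is high for $\{p,t\}$. By \eqref{D1}, $[s,g]$ divides $\Delta_{pt}$, contrary to Lemma 1.

If $F$ is a square, $g$ is high for both sides through $t$, and neither $g+e$ nor $g+e'$ is in $S$. By \eqref{D1} and \eqref{D2}, $[s,g]$ divides $\Delta_{pt}$ unless $pt$ is a link of the colour opposite to that of $sg$. The same holds for $qt$. The two exceptions cannot both occur, so Lemma 1 is again contradicted.

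Thus $G(s,g)$ is a square with diagonal $sg$, or it is an edge. In the latter case all two-dimensional faces through this edge are squares. Their other sides vanish on the support of $g-s$, and together with $g-s$ they span $\mathbb R^d$. So this support is a single coordinate. The last argument applies to any link that is an edge of the polytope.

\medskip
\emph{Step 3. If a link is a diagonal of a square face, the model is dSBKP.}

Let $st\in M'$ be a diagonal of $F$. By Lemma 3, $F$ is not a cycle.

We first describe null pairs, calling the two unspecified variables \emph{free}. If both products in \eqref{two} vanish, we call the pair \emph{split}. Then a link of each colour, without free ends, joins equal values. Otherwise the products are nonzero and proportional. Then the free points are not linked to each other, and the two neighbours of each free point carry equal values. In particular, a free point with two legs forces the pair to be split.

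Next, suppose that $s$ has a leg $sg$. On $u_s=v_g$, the polynomial $Q$ has the factor $[t,g]$. On $u_t=v_g$, it has the factor $[s,g]$. Hence
\begin{equation}
[s,g]\ \mbox{divides}\ \Delta_{pt}\ \mbox{and}\ \Delta_{qt},\qquad
[t,g]\ \mbox{divides}\ \Delta_{sq}\ \mbox{and}\ \Delta_{sp}. \label{div}
\end{equation}
By (H), $g$ is high for at least one of any two opposite sides. So Lemma 1 gives null pairs on all four sides, and those on opposite sides are shifts of each other. There are three cases.

(a) \emph{Both $s$ and $t$ have legs, $sg$ and $tg'$.} If $g$ is high for $\{p,t\}$, then $g+e\in S$, so $g$ is also high for $\{s,p\}$. Otherwise $g$ is high for $\{s,q\}$, so $g-e\in S$ and $g$ is high for $\{q,t\}$. Exchanging $p$ and $q$, we may assume the first alternative. Lemma 1 gives the null pairs
\begin{equation}
\begin{array}{ll}
(u_s,u_p)=(v_g,\beta),\qquad &(u_q,u_t)=(v_{g+e},T\beta),\\
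(u_t,u_p)=(v_g,\gamma),&(u_q,u_s)=(v_{g-e'},T'^{-1}\gamma).
\end{array} \label{four}
\end{equation}
In the third pair, no link at $t$ and at most one link at $p$ joins equal values. So this pair is not split, and the free point $q$ cannot have two legs. Thus $pq$ is a link. Let $ph$ and $qh'$ be the remaining legs.

Every null pair, split or not, now assigns $v_g$ or $v_{g'}$ to its point in $\{s,t\}$, and $v_h$ or $v_{h'}$ to its point in $\{p,q\}$. Hence $\{h,h'\}=\{g+e,g-e'\}$. Since $g+2e$ and $g-2e'$ are outside the cube, \eqref{four} gives
\begin{equation*}
\beta=v_{g-e'},\qquad\gamma=v_{g+e},\qquad g'=g+e-e'.
\end{equation*}
So the four legs end on $F+c$, where $c=g-p$.

Substitute the third null pair into the ratio of the two products. The result is $\pm[g,g'][h,h']^{\pm1}$ times the ratio of the links between outer points, and it must be constant. Those links are therefore exactly $gg'$ and $hh'$. Thus $S$ is the parallelepiped $F\cup(F+c)$. The equation is a M\"obius relation between the cross-ratios of the tetrahedra $\{s,t,p+c,q+c\}$ and $\{p,q,s+c,t+c\}$.

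By \eqref{four}, the degenerate value $u_s=v_{p+c}$ of the first cross-ratio corresponds to $u_p=v_{s+c}$, and $u_t=v_{p+c}$ corresponds to $u_p=v_{t+c}$. The third degenerate value, $u_s=u_t$, annihilates one product, so it corresponds to the remaining degenerate value. The central symmetry of $S$ induces the same three correspondences. A M\"obius map is determined by three values, so the model is dSBKP.

(b) \emph{Only one of $s,t$ has a leg.} Say $sg$ is a leg and $tp$ is a link. The null pair on $\{s,q\}$ is split, since its free points are linked. So the $M'$-link of $q$ does not end at $p$. Hence $q$ has two legs and $p$ has a leg $ph$. The null pair on $\{q,t\}$ cannot be split, because both links of $t$ have free ends. It therefore has $u_t=v_g=v_h$. Its shift on $\{s,p\}$ has $u_p=v_{g-e}\ne v_h$, so no $M'$-link joins equal values. Yet this pair must be split, because $q$ is free. So case (b) is impossible.

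(c) \emph{Neither $s$ nor $t$ has a leg.} Up to symmetry, the links form a path $g,q,s,t,p,h$ with $g,h$ outer. The link $sq$ is an edge, so $e$ is a unit vector. By \eqref{D1}, $[s,g]$ divides $\Delta_{qt}$ and $[q,g]$ divides $\Delta_{sp}$. By (H) and Lemma 1, the sides $\{s,q\}$ and $\{p,t\}$ carry null pairs related by $T'$. Both are split, so they are $u_s=u_q=v_g$ and $u_p=u_t=v_h$. Hence
\begin{equation}
h=g+e'. \label{zig}
\end{equation}

After a half-turn of $F$, we may assume that $g$ agrees with $s$ in the coordinate of $e$. Put $c=g-s$. The link $qg$ has the vector $c-e$, so by Step 2 it is a diagonal of the square $G(q,g)=\{q,s,g,q+c\}$. In case (a) no link of the model is an edge, so here every diagonal link falls under case (c). Applying \eqref{zig} to $G(q,g)$, we find that $q+c$ is linked to $g$ and to $t+c$.

The link $ph$ has the vector $c$. It cannot be a diagonal of type (c), because the other neighbour $t=p+e$ of $p$ is outside $G(p,h)$. So $c$ is a unit vector. The same argument for the link from $q+c$ to $t+c$ shows that $e'$ is a unit vector. Therefore $\{s,g,p,h\}$ is a coordinate square, and hence a face.

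For this face, $t$ is high for $\{p,h\}$, and $[s,t]$ divides $\Delta_{ph}$ by \eqref{D2}. Lemma 1 gives a null pair on $\{g,h\}$ with $u_g=v_{t+c}$. It must be split, because the free point $s$ has the two legs $sq$ and $st$. But the neighbours of $g$ are $q$ and $q+c$, and one link of $h$ has a free end. So at most one link joins equal values, and case (c) is impossible.

\medskip
\emph{Step 4. The links cannot all be unit vectors.}

Suppose they are. A point $t$ and its neighbours $p,q$ lie in a coordinate plane, which cuts out a face $F$. This face contains links, so it is a square. By Lemma 3(i), no cycle has length four. So $F$ has a leg, say in direction $3$, with $F$ in directions $1$ and $2$.

Let $d\ge4$. One of the squares through this leg varies in the fourth coordinate. It contains a point that differs from $F$ in both coordinates $3$ and $4$. No leg reaches the layer of this point, and Lemma 3(ii) gives a contradiction.

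Let $d=3$. Then $F$ and the two squares through the leg contain seven points. So $S$ is the whole cube, and the links form a Hamiltonian cycle. Up to symmetry it is
\begin{equation*}
000,\ 100,\ 110,\ 010,\ 011,\ 111,\ 101,\ 001.
\end{equation*}
Put $u(x)=\varepsilon^{-x_1-x_2-x_3}U(x)$, which does not change degrees, and let $\varepsilon\to0$. The equation becomes
\begin{equation}
U_{110}U_{111}\,(U_{100}U_{101}\pm\lambda U_{011}U_{001})=0.
\end{equation}
In the corner problem at $t=100$, the coefficient of the unknown stays nonzero. So the solution tends to the monomial solution of the limit equation, and degrees can only drop in the limit. The three steps $(0,0,-1)$, $(1,-1,-1)$, $(1,0,-1)$ of this recursion are linearly independent. The initial value at position $011$ of the first equation enters no other equation. After $N$ steps of each kind, its exponent is $\pm(3N)!/(N!)^3$. The growth is again exponential.

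By Steps 2--4, an integrable two-term model with $d\ge3$ other than dSKP is dSBKP. This proves Theorem 1. $\square$

\medskip
The same tools give information on the whole family \eqref{general}.

\medskip
\noindent{\bf Theorem 2.} {\em Consider models \eqref{general} with any number of terms. (i) The only integrable ones with at most six points are dSKdV and dSKP. (ii) For every $S$ with at least six points, the integrable models on $S$ lie in a countable union of proper algebraic subsets of the coefficient space.}

\medskip
\noindent\emph{Proof.} (i) Every four-point model has a two-term form, so let $|S|=6$. By Euler's formula, a three-dimensional polytope with only square faces has at least eight vertices. So $S$ has a triangular face $F=\{p,q,t\}$. Call the outer points $a,b,c$.

The discriminant $\Delta_{pt}$ is a M\"obius invariant of degree two in each of four variables. It is therefore a product of two linear combinations of $[q,a][b,c]$ and $[q,b][a,c]$. The root in $u_q$ of such a factor is either one of $v_a,v_b,v_c$ or depends on all three. By Lemma 1, each root is an outer variable that is not high for $\{p,t\}$. By Lemma 2, each side of $F$ is a difference of two outer points. So the outer triangle is a translate of $F$ or of $-F$. Write $r^*$ for the outer point corresponding to $r\in F$.

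For a translate of $F$, the only possible root at $r$ is $v_{r^*}$. The two coefficients of $Q$ as a polynomial in $u_t$ have a common zero in $\mathbb P^1\times\mathbb P^1$, and its coordinates are roots of the discriminants. The same holds for $u_p$ and $u_q$. Hence $Q$ vanishes whenever two of the brackets $[r,r^*]$ do. Split the bilinear forms in each pair $u_r,v_{r^*}$ into multiples of $[r,r^*]$ and symmetric forms. The vanishing excludes terms with two or more symmetric factors, and M\"obius invariance excludes terms with exactly one. So $Q$ is a multiple of $[p,p^*][q,q^*][t,t^*]$, which is reducible.

For a translate of $-F$, Lemma 2 shows that the roots at $q$ are $v_{p^*}$ and $v_{t^*}$, and similarly at $p$ and $t$. A trilinear form whose discriminants have simple roots is a sum of two products of linear forms vanishing at those roots. Thus
\begin{equation*}
Q=A\,[p,\cdot][q,\cdot][t,\cdot]+B\,[p,\cdot][q,\cdot][t,\cdot],
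\end{equation*}
where the two roots at each vertex are shared between the two terms. The coefficients $A,B$ are relative invariants of three points. They are therefore monomials in the differences, determined up to constants by their degrees. If some outer point occurs twice in one term, then after relabelling
\begin{equation*}
Q=A_0\frac{[q^*,p^*]}{[t^*,p^*]}[p,t^*][q,t^*][t,p^*]+B_0\frac{[t^*,p^*]}{[q^*,p^*]}[p,q^*][q,p^*][t,q^*]
\end{equation*}
with nonzero constants $A_0,B_0$. This is not a polynomial. Otherwise $A$ and $B$ are constants, and Theorem 1 applies.

(ii) By Theorem 1, $S$ carries a nonintegrable two-term model. The degrees of the corner solutions with indeterminate $b_M$ are at least those of this model. Each of these countably many degrees is attained for all coefficients outside a proper algebraic subset. $\square$

\medskip
\noindent{\bf\em Remark 2.} The theorems do not classify the special models with more than two terms and at least eight points. They also do not cover realizations with repeated points, such as the Schwarzian CKP equation, realizations outside a unit cell, or the bilinear realization of Ref.~\cite{LLT}. Outside a unit cell the family is far larger. Any multi-affine lattice equation takes the form \eqref{general} once its field is replaced by the cross-ratio of four consecutive values along a new direction and denominators are cleared.

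\medskip
In conclusion, the conjecture of Lou, Li and Tang fails when integrability means zero entropy and the fields lie on a unit cell. For two-term models it is replaced by a complete list, valid in all dimensions: dSKdV, dSKP and dSBKP. M\"obius invariance and the Riccati superposition property hold throughout the family, so they do not imply zero entropy. The three survivors are selected by conditions on the triangles and squares of the cell. Lemmas 1 and 2 use only that $Q$ is irreducible and multi-affine, so they can also be applied to equations without M\"obius symmetry.

Laozi's sequence goes on from three to all things. For integrable two-term equations on a lattice cell, it ends at three.

\end{document}
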